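\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ric}{\mathfrak{Ric}}
\newcommand{\sK}{\mathfrak{s}_K}

\begin{document}

\title[Measure Contraction on Sasakian 3-Manifolds]
{A Short Proof of the Measure Contraction Theorem for Three Dimensional
Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Agrachev and Lee characterized lower curvature bounds on three dimensional
Sasakian manifolds by a measure contraction property. In this paper, we give a
short proof of their theorem. Both implications come from one formula, obtained
by completing a square, which expresses the sub-Laplacian of the distance as the
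minimum of a scalar quadratic integral.
\end{abstract}

\maketitle

\section{Introduction}

The measure contraction property of Sturm \cite{St} and Ohta \cite{Oh} limits
the rate at which a set loses volume when it is moved along geodesics towards a
point. It is a substitute for a lower Ricci bound which remains useful in
subriemannian geometry. Juillet \cite{Ju} showed that the three dimensional
Heisenberg group satisfies $MCP(0,5)$. Agrachev and Lee
\cite[Theorem 8.1]{AgLe1} then proved that, on a complete three dimensional
Sasakian manifold, the following conditions are equivalent: the bound
$\ric\geq 2KH$ on the generalized Ricci curvature, the bound $\kappa\geq K$ on
the Tanaka-Webster curvature, and a contraction property $\mathcal{MCP}(K;2,3)$
which reduces to $MCP(0,5)$ when $K=0$.

Their proof uses the normal form of curves in Lagrangian Grassmannians, a long
computation of its invariants, regularity results from optimal transportation,
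the explicit solution of a matrix Riccati equation, and a comparison theorem for
such equations. The purpose of this paper is to prove the full equivalence
(Theorem \ref{main}) without these tools.

Here is the idea. Let $r$ be the distance from a point $x_0$, and let
$\gamma:[0,\ell]\to M$ be the unit speed minimizing geodesic from $x_0$ to a
point $x$ outside the cut locus. Put $q(s)=(v_0r)^2(x)+\kappa(\gamma(s))$, where
$v_0$ is the Reeb field. We show that
\begin{equation}\label{intro}
\Delta_Hr(x)=\min_u\int_0^\ell\left((u'')^2-q\,(u')^2\right)ds,
\end{equation}
where $u$ runs over the real functions with $u(0)=u'(0)=u(\ell)=0$ and
$u'(\ell)=1$. The left side is the logarithmic rate of change of volume along
geodesics from $x_0$. The right side is strictly decreasing in $q$, and this
gives the theorem in both directions. For instance, if $\kappa\geq0$, then the
cubic $u=s^2(s-\ell)/\ell^2$ gives $\Delta_Hr\leq 4/r$, which integrates to
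$MCP(0,5)$. The proof of (\ref{intro}) consists of differentiating the contact
form three times along the geodesic flow and completing one square. The only
subriemannian results that we quote are the textbook facts on geodesics in
Proposition \ref{standard}, none of which involves curvature.

The paper is arranged as follows. Section \ref{sasaki} describes Sasakian
manifolds and their geodesics. Section \ref{definitions} contains the
definitions of $\ric$ and of $\mathcal{MCP}(K;2,3)$. The results are stated in
Section \ref{results} and proved in the three remaining sections.

\smallskip

Several other routes from curvature bounds to measure contraction are known.
They also cover higher dimensions, which we do not treat. The proofs of Lee, Li
and Zelenko \cite{LeLiZe} and of Barilari and Rizzi \cite{BaRi3} use canonical
frames and matrix Riccati comparison. For non-negative curvature, Lee \cite{Le}
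obtains the matrix Riccati equation from the Hamilton-Jacobi equation, and then
applies matrix comparison after expanding the solution at its pole. Baudoin,
Grong, Kuwada and Thalmaier \cite{BGKT} use index forms, and their argument is
the closest in spirit to ours. It works with a family of Riemannian metrics and
adapted connections, computes the Jacobi fields of the Riemannian models, and
passes to the subriemannian limit. Formula (\ref{intro}) is an index lemma for
the subriemannian distance itself. It needs no approximating metrics, no matrix
comparison and no expansion at the pole. Since it is an equality, it also gives
the converse implication.

The ingredients have the following antecedents. The Jacobi equation contained in
Lemma \ref{flow}, and the associated second variation and diameter bounds, go
back to Rumin \cite{Ru} and Hughen \cite{Hu}, the latter working with Cartan's
structure equations. Chanillo and Yang \cite{ChYa} proved a Wronskian comparison
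for this equation which, as observed in \cite{AgLe1}, yields part of Theorem
\ref{main}. The sharp sub-Laplacian comparison is due to Agrachev and Lee
\cite{AgLe2}. The equations (\ref{mab}) below are entries of their Riccati
equation, and a form of Lemma \ref{jacobian} appears in \cite{Le}. Completing
the square is Legendre's device from the calculus of variations, and linear
quadratic problems were introduced as comparison models by Barilari and Rizzi
\cite{BaRi1}. Our contribution is the reduction of the whole theorem to
(\ref{intro}), together with a direct proof of that formula.

\bigskip

\begin{center}
\begin{tabular}{|l|l|}
\hline
\multicolumn{2}{|c|}{Notation}\\ \hline
$\alpha_0$, $v_0$, $\eta$ & contact form, Reeb field, Popp measure\\ \hline
$\theta$, $\omega$ & tautological and symplectic forms of $T^*M$\\ \hline
$H$, $\Sigma$ & the Hamiltonian and its level set $\{2H=1\}$\\ \hline
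$r$, $\Omega$ & distance from $x_0$ and its set of smooth points\\ \hline
$\gamma_x$, $\lambda_x$ & the geodesic from $x_0$ to $x$ and its lift to
$\Sigma$\\ \hline
$\Phi_t$, $J_t$ & contraction towards $x_0$ and its Jacobian\\ \hline
$q$ & the function $h_0^2+\kappa$ on $\Sigma$\\ \hline
\end{tabular}
\end{center}

\section{Sasakian Manifolds and Their Geodesics}\label{sasaki}

In this section, we fix the setting, with the normalizations of \cite{AgLe1},
and list the facts about geodesics that will be used.

Let $M$ be a connected three dimensional manifold with a contact distribution
$\Delta=\ker\alpha_0$ and a subriemannian metric whose distance $d$ is complete.
The form $\alpha_0$ is normalized so that $d\alpha_0$ restricts to the area form
of $\Delta$. Let $v_0$ be its Reeb field, let $v_1,v_2$ be a local oriented
orthonormal frame of $\Delta$, and let $\alpha_0,\alpha_1,\alpha_2$ be the
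coframe dual to $v_0,v_1,v_2$. Then $d\alpha_0=\alpha_1\wedge\alpha_2$, and the
\textit{Popp measure} is given by $\eta=\alpha_0\wedge\alpha_1\wedge\alpha_2$.
We write $\nabla_Hf=(v_1f)v_1+(v_2f)v_2$ and
$\Delta_Hf=\operatorname{div}_\eta\nabla_Hf$.

We assume throughout that $M$ is \textit{Sasakian}, that is, the flow of $v_0$
preserves the metric. The brackets then have the form
\begin{equation}\label{bracket}
\begin{gathered}
{[v_0,v_1]}=c_0v_2,\qquad [v_0,v_2]=-c_0v_1,\\
[v_1,v_2]=-v_0+c_1v_1+c_2v_2
\end{gathered}
\end{equation}
for some functions $c_i$, and the \textit{Tanaka-Webster curvature} is
\begin{equation}\label{kappa}
\kappa=v_1c_2-v_2c_1-c_1^2-c_2^2-c_0.
\end{equation}

Let $\pi:T^*M\to M$ be the projection, $\theta$ the tautological form, and
$\omega=d\theta$. Put $h_i(\lambda)=\lambda(v_i)$ and
$H=\frac12(h_1^2+h_2^2)$. The geodesic flow $e^{s\vec H}$ is generated by the
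field $\vec H$ with $i_{\vec H}\omega=-dH$. Its trajectories in
$\Sigma=\{2H=1\}$ project to horizontal curves of unit speed.

Fix $x_0$ in $M$. Let $r=d(x_0,\cdot)$, and let
$\exp(\lambda)=\pi(e^{\vec H}(\lambda))$ for $\lambda$ in $T^*_{x_0}M$, so that
$\exp(s\lambda)=\pi(e^{s\vec H}(\lambda))$. Let $\Omega$ be the set of points
$x\neq x_0$ which are joined to $x_0$ by exactly one minimizing geodesic and are
not conjugate to $x_0$ along it. The following holds on every complete contact
subriemannian manifold. See \cite[Chapters 3, 4, 8 and 11]{ABB}, and also
\cite{Ag} for (2) and \cite[Section 2.2 and Appendix A]{BaRi2} for the absence
of conjugate points in (3).

\begin{prop}\label{standard}\leavevmode
\begin{enumerate}
\item The geodesic flow is complete, and any two points are joined by a
minimizing geodesic. Every unit speed minimizing geodesic is the projection of a
unique trajectory in $\Sigma$. Short arcs of any trajectory in $\Sigma$ project
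to minimizing geodesics.
\item The set $\Omega$ is open and $r$ is smooth on it. For $x$ in $\Omega$, the
trajectory in $\Sigma$ over the minimizing geodesic from $x_0$ to $x$ ends at
$dr_x$.
\item The interior points of a minimizing geodesic issuing from $x_0$ belong to
$\Omega$.
\end{enumerate}
\end{prop}

As in the Riemannian case, $\Omega$ has full measure. Indeed, by (3), the Borel
set of covectors $\lambda$ with $r(\exp\lambda)^2=2H(\lambda)>0$ and
$\exp\lambda\notin\Omega$ meets each ray of $T^*_{x_0}M$ at most once. So it is
a null set, and so is its image under $\exp$, which is
$M\setminus(\Omega\cup\{x_0\})$ by (1).

For $x$ in $\Omega$, put
\[
\lambda_x(s)=e^{(s-r(x))\vec H}(dr_x),\qquad \gamma_x(s)=\pi(\lambda_x(s)).
\]
These are smooth in $(x,s)$, and $\gamma_x|_{[0,r(x)]}$ is the minimizing
geodesic from $x_0$ to $x$. By (2) and (3),
\begin{equation}\label{graph}
\gamma_x(s)\in\Omega\quad\text{and}\quad\lambda_x(s)=dr_{\gamma_x(s)}
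\qquad\text{for }0<s\leq r(x).
\end{equation}
Thus $\vec H$ is tangent to the graph of $dr$, where it projects to $\nabla_Hr$.

Finally, for $0<t<1$, we define the contraction $\Phi_t:\Omega\to\Omega$ and its
Jacobian $J_t$ by
\[
\Phi_t(x)=\gamma_x(t\,r(x)),\qquad \Phi_t^*\eta=J_t\,\eta.
\]

\section{Generalized Ricci Curvature and Measure Contraction}
\label{definitions}

In this section, we recall from \cite{AgLe1} the two notions which the main
theorem relates to $\kappa$.

Let $\lambda$ be a covector with $H(\lambda)>0$. A \textit{canonical frame} at
$\lambda$ is a moving basis $e_i(t),f_i(t)$, $i=1,2,3$, of $T_\lambda T^*M$ with
three properties. First, $\omega(e_i,e_j)=\omega(f_i,f_j)=0$ and
$\omega(f_i,e_j)=\delta_{ij}$. Second, the $e_i(t)$ span the pullback by
$e^{t\vec H}$ of the vertical space $\ker d\pi$. Third, for some functions
$R^{11}$ and $R^{22}$ of $t$,
\begin{equation}\label{canonical}
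\begin{aligned}
\dot e_1&=f_1,&\dot e_2&=e_1,&\dot e_3&=f_3,\\
\dot f_1&=-R^{11}e_1-f_2,\quad&\dot f_2&=-R^{22}e_2,\quad&\dot f_3&=0.
\end{aligned}
\end{equation}
The \textit{generalized Ricci curvature} is $\ric(\lambda)=R^{11}(0)$, extended
by continuity to $\{H=0\}$. We check in Section \ref{proofricci} that such a
frame exists and that $R^{11}$ does not depend on its choice.

For $K$ in $\Real$ and $\ell>0$, let
\[
\sK(\ell)=\frac{12}{K^2}
\left(2-2\cos(\sqrt K\ell)-\sqrt K\ell\sin(\sqrt K\ell)\right).
\]
This is an entire function of $K$. It equals $\ell^4$ when $K=0$ and is read
with hyperbolic functions when $K<0$. With $z=\sqrt K\ell/2$, it factors as
$48K^{-2}\sin z\,(\sin z-z\cos z)$. Hence it is positive when $K\ell^2<4\pi^2$
and vanishes when $K\ell^2=4\pi^2$. Put
\[
\tau_t(\ell)=t\,\frac{\sK(t\ell)}{\sK(\ell)}.
\]
We call $p$ a \textit{$t$-intermediate point} of $(x,y)$ if $d(x,p)=t\,d(x,y)$
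and $d(p,y)=(1-t)\,d(x,y)$.

\begin{defn}
The space $(M,d,\eta)$ satisfies $\mathcal{MCP}(K;2,3)$ if, for every $0<t<1$,
there is a Markov kernel $P_t$ from $M\times M$ to $M$ with the following
properties. For almost every $(x,y)$, the measure $P_t(x,y)$ is concentrated on
the $t$-intermediate points of $(x,y)$. For every Borel set $U$ and almost every
$x_0$,
\begin{align}
\eta(U)&\geq\int_M\tau_t(d(x_0,x))\,P_t(x_0,x)(U)\,d\eta(x),\label{mcp1}\\
\eta(U)&\geq\int_M\tau_{1-t}(d(x_0,x))\,P_t(x,x_0)(U)\,d\eta(x).\label{mcp2}
\end{align}
\end{defn}

\section{The Main Result and the Variational Formula}\label{results}

In this section, we state the theorem of Agrachev and Lee and the three steps of
our proof.

\begin{thm}[Generalized Measure Contraction Property \cite{AgLe1}]\label{main}
Let $M$ be a complete three dimensional Sasakian manifold and let $K$ be a real
number. The following are equivalent:
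\begin{itemize}
\item[(i)] $\ric(\lambda)\geq2KH(\lambda)$ for every $\lambda$ in $T^*M$;
\item[(ii)] $\kappa\geq K$ on $M$;
\item[(iii)] $(M,d,\eta)$ satisfies $\mathcal{MCP}(K;2,3)$.
\end{itemize}
\end{thm}

The first step, which is needed only for the equivalence of (i) and (ii), is a
short derivation of the following formula of \cite{AgLe1}.

\begin{prop}\label{ricci}
$\ric=h_0^2+2H\kappa$.
\end{prop}

The second step is formula (\ref{intro}). Let $\mathcal A_\ell$ be the set of
smooth functions $u:[0,\ell]\to\Real$ with
\[
u(0)=u'(0)=u(\ell)=0,\qquad u'(\ell)=1.
\]
For a continuous function $k$ on $[0,\ell]$, put
\[
I_k(u)=\int_0^\ell\left((u'')^2-k\,(u')^2\right)ds.
\]
Let $q=h_0^2+\kappa$ on $\Sigma$, and let $q_x(s)=q(\lambda_x(s))$ for $x$ in
$\Omega$.

\begin{thm}[Variational Formula]\label{variational}
If $x$ is in $\Omega$ and $\ell=r(x)$, then
\[
\Delta_Hr(x)=\min_{u\in\mathcal A_\ell}I_{q_x}(u).
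\]
\end{thm}

The third step is to compare $q_x$ with a constant and integrate.

\begin{cor}[Jacobian Comparison]\label{comparison}
Let $x$ be in $\Omega$, let $\ell=r(x)$, and let $0<t<1$.
\begin{enumerate}
\item If $q_x\geq K$ on $[0,\ell]$, then $K\ell^2<4\pi^2$ and
$J_t(x)\geq\tau_t(\ell)$, with equality if $q_x\equiv K$.
\item If $q_x<K$ on $[0,\ell]$ and $K\ell^2<4\pi^2$, then
$J_t(x)<\tau_t(\ell)$.
\end{enumerate}
\end{cor}

\begin{rem}
If $\kappa$ is constant, then each $q_x$ is constant, since $h_0$ is conserved
by Lemma \ref{flow}. So the equality case of (1) also gives the exact
contraction formula for Sasakian space forms \cite[Theorem 7.1]{AgLe1}.
\end{rem}

\section{Proof of Proposition \ref{ricci}}\label{proofricci}

In this section, we carry out the only curvature computation of the paper. Forms
on $M$ are identified with their pullbacks to $\Sigma$, and a prime denotes the
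Lie derivative along $\vec H$. On $\Sigma$, write $h_1=\cos\vartheta$ and
$h_2=\sin\vartheta$, and put
\begin{gather*}
\sigma=h_1\alpha_1+h_2\alpha_2,\qquad\beta=h_1\alpha_2-h_2\alpha_1,\\
\psi=c_0\alpha_0-c_1\alpha_1-c_2\alpha_2,\qquad\mu=\psi+d\vartheta+h_0\sigma.
\end{gather*}
Then $\alpha_0,\sigma,\beta,\mu,dh_0$ is a coframe of $\Sigma$, and
$\theta=\sigma+h_0\alpha_0$.

\begin{lem}\label{flow}
On $\Sigma$ we have $\omega=\mu\wedge\beta+dh_0\wedge\alpha_0$. The forms
$\alpha_0,\beta,\mu,dh_0$ vanish on $\vec H$, and
\begin{equation}\label{jacobi}
\alpha_0'=\beta,\qquad\beta'=\mu,\qquad\mu'=-q\beta-dh_0,\qquad
(dh_0)'=\theta'=0.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{bracket}), $d\alpha_1=\psi\wedge\alpha_2$ and
$d\alpha_2=-\psi\wedge\alpha_1$. Differentiating gives
$d\psi\wedge\alpha_1=d\psi\wedge\alpha_2=0$, and (\ref{kappa}) says that
$d\psi(v_1,v_2)=-\kappa$. So $d\psi=-\kappa\,\alpha_1\wedge\alpha_2$. Rotating
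$\alpha_1,\alpha_2$ into $\sigma,\beta$ replaces $\psi$ by
$\psi+d\vartheta=\mu-h_0\sigma$. Therefore
\begin{gather*}
d\alpha_0=\sigma\wedge\beta,\qquad d\sigma=(\mu-h_0\sigma)\wedge\beta,\qquad
d\beta=\sigma\wedge\mu,\\
d\mu=-\kappa\,\sigma\wedge\beta+dh_0\wedge\sigma+h_0\,d\sigma
=-\sigma\wedge(q\beta+dh_0)+h_0\,\mu\wedge\beta.
\end{gather*}
The formula for $\omega=d(\sigma+h_0\alpha_0)$ follows. Since $\vec H$ lies in
the kernel of $\omega|_\Sigma$, it is annihilated by $\alpha_0,\beta,\mu,dh_0$,
and $\sigma(\vec H)=\theta(\vec H)=2H=1$. Cartan's formula now gives
(\ref{jacobi}).
\end{proof}

By (\ref{jacobi}), none of $\beta$, $\mu$, $\kappa$ depends on the local frame
$v_1,v_2$.

\begin{proof}[Proof of Proposition \ref{ricci}]
Let $\vec H,e_1,e_2,f_1,f_2$ be the frame of $\Sigma$ dual to the coframe
$\theta,\mu,dh_0,-\beta,-\alpha_0$. The equations dual to (\ref{jacobi}) are
\[
e_1'=f_1,\qquad e_2'=e_1,\qquad f_1'=-qe_1-f_2,\qquad f_2'=0.
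\]
Let $e_3$ be the Euler field of $T^*M$ and let $f_3=-\vec H$. Then $f_3'=0$, and
$e_3'=f_3$ because $H$ is quadratic on fibres. The fields $e_1,e_2,e_3$ span the
vertical space. The required values of $\omega$ follow from Lemma \ref{flow},
$i_{e_3}\omega=\theta$ and $i_{f_3}\omega=dH$. So the pullbacks of these six
fields by $e^{t\vec H}$ form a canonical frame at each $\lambda$ in $\Sigma$,
with $R^{11}(0)=q(\lambda)$.

To pass from $\lambda$ to $\rho\lambda$ with $\rho>0$, push this frame forward
by the fibre dilation, replace $t$ by $\rho t$, and multiply
$e_1,e_2,e_3,f_1,f_2,f_3$ by $\rho^{-1},\rho^{-2},\rho^{-1},1,\rho,1$. The
dilation multiplies both $\omega$ and the speed of the flow by $\rho$. So the
result is a canonical frame, and
$R^{11}(0)=\rho^2q(\lambda)=(h_0^2+2H\kappa)(\rho\lambda)$.

Finally, in any canonical frame, the multiples of $e_2$ are the only sections of
$\operatorname{span}\{e_1,e_2,e_3\}$ whose derivatives lie in this span. The
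condition $\omega(\ddot e_2,\dot e_2)=1$ then fixes $e_2$, and hence
$f_1=\ddot e_2$, up to sign. So $R^{11}=\omega(\dot f_1,f_1)$ is independent of
the frame.
\end{proof}

\section{Proof of Theorem \ref{variational}}

In this section, we restrict (\ref{jacobi}) to the graph of $dr$ and complete a
square.

\begin{proof}[Proof of Theorem \ref{variational}]
Identify $\Omega$ with the graph of $dr$ in $\Sigma$. Then $\vec H$ becomes
$\nabla_Hr$ and $\theta$ becomes $dr$. The forms $\beta$ and $\alpha_0$ span the
annihilator of $\nabla_Hr$, so there are smooth functions $m,a,b$ on $\Omega$
with
\begin{equation}\label{hessian}
\mu=m\beta+a\alpha_0,\qquad dh_0=a\beta+b\alpha_0.
\end{equation}
The same coefficient $a$ occurs twice because
$\mu\wedge\beta+dh_0\wedge\alpha_0=d(dr)=0$ on the graph. Moreover,
\begin{equation}\label{volume}
\eta=dr\wedge\beta\wedge\alpha_0,\qquad
(\beta\wedge\alpha_0)'=\mu\wedge\alpha_0=m\,\beta\wedge\alpha_0.
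\end{equation}
Since $(dr)'=0$, this shows that $m=\Delta_Hr$. Differentiating (\ref{hessian})
by means of (\ref{jacobi}) and comparing coefficients, we get
\begin{equation}\label{mab}
m'+2a=-m^2-q,\qquad a'+b=-ma,\qquad b'=-a^2.
\end{equation}

Regard $m,a,b,q$ as functions of $s>0$ along $\gamma_x$. For any smooth function
$u$ of $s$, put $Q=m(u')^2+2auu'+bu^2$. By (\ref{mab}),
\begin{equation}\label{square}
\begin{split}
Q'&=(m'+2a)(u')^2+2(a'+b)uu'+b'u^2+2u''(mu'+au)\\
&=(u'')^2-q\,(u')^2-(u''-mu'-au)^2.
\end{split}
\end{equation}

Let $u$ be in $\mathcal A_\ell$. Since $m,a,b$ are singular at $s=0$, we shift
$u$ to the right. As $\Omega$ is open, $\gamma_x$ continues a little beyond $x$
as an integral curve of $\nabla_Hr$. For small $\delta>0$, apply (\ref{square})
to $u(s-\delta)$ and integrate over $[\delta,\ell+\delta]$. Here $Q(\delta)=0$
and $Q(\ell+\delta)=m(\ell+\delta)$, so
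\[
m(\ell+\delta)\leq\int_0^\ell\left(u''(s)^2-q_x(s+\delta)\,u'(s)^2\right)ds.
\]
Letting $\delta\to0$ gives $\Delta_Hr(x)\leq I_{q_x}(u)$.

It remains to find a function $u$ for which equality holds. Choose a curve
$p(\epsilon)$ in $\Omega\cap\{r=\ell\}$ with $p(0)=x$, $\alpha_0(\dot p(0))=0$
and $\beta(\dot p(0))=1$. Put
\[
\xi(s)=\frac{\partial}{\partial\epsilon}\Big|_{\epsilon=0}
\lambda_{p(\epsilon)}(s),\qquad u(s)=\alpha_0(\xi(s)).
\]
The field $\xi$ is tangent to $\Sigma$, smooth on $[0,\ell]$, and invariant
under the geodesic flow. So $u'=\beta(\xi)$ and $u''=\mu(\xi)$ by
(\ref{jacobi}). All the geodesics start at $x_0$, so $\xi(0)$ is vertical and
$u(0)=u'(0)=0$. By the choice of $p$, it follows that $u$ is in
$\mathcal A_\ell$. For $s>0$, the vector $\xi(s)$ is tangent to the graph of
$dr$ by (\ref{graph}). Hence (\ref{hessian}) gives
\[
u''=mu'+au,\qquad Q=u'\,\mu(\xi)+u\,dh_0(\xi).
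\]
By the first equation, the last square in (\ref{square}) vanishes. By the
second, $Q(s)\to0$ as $s\to0$. Integrating (\ref{square}) over $(0,\ell]$, we
obtain $\Delta_Hr(x)=Q(\ell)=I_{q_x}(u)$.
\end{proof}

\section{Proof of Corollary \ref{comparison} and Theorem \ref{main}}

In this section, we evaluate the minimum for a constant potential, express $J_t$
through $\Delta_Hr$, and conclude.

\begin{lem}\label{model}
If $K\ell^2<4\pi^2$, then
$\min_{u\in\mathcal A_\ell}I_K(u)=\sK'(\ell)/\sK(\ell)$.
\end{lem}

\begin{proof}
Let $w$ solve $w''+Kw=s$ with $w(0)=w'(0)=0$. Thus
$w(s)=K^{-3/2}(\sqrt Ks-\sin(\sqrt Ks))$, read as $s^3/6$ when $K=0$. Then
$\sK=12((w')^2-ww'')$ and $\sK'=12(w'w''-ww''')$. So the function
\[
u_K(s)=\frac{12}{\sK(\ell)}\left(w'(\ell)w(s)-w(\ell)w'(s)\right)
\]
belongs to $\mathcal A_\ell$ and satisfies $u_K''(\ell)=\sK'(\ell)/\sK(\ell)$.
Also, $u_K'''+Ku_K'$ is constant. For $u$ in $\mathcal A_\ell$ we have
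$\int_0^\ell u'\,ds=0$, and an integration by parts gives
$\int_0^\ell(u_K''u''-Ku_K'u')\,ds=u_K''(\ell)$. Using this for both $u$ and
$u_K$, we find
\[
I_K(u)=u_K''(\ell)+I_K(u-u_K).
\]
The function $y=(u-u_K)'$ has mean zero and vanishes at both ends. Wirtinger's
inequality $\int_0^\ell(y')^2ds\geq(2\pi/\ell)^2\int_0^\ell y^2ds$ therefore
gives $I_K(u-u_K)\geq0$.
\end{proof}

\begin{lem}\label{jacobian}
The map $\Phi_t$ is a diffeomorphism of $\Omega$ onto an open set, and
\[
J_t(x)=t\,e^{-\int_{t\ell}^{\ell}\Delta_Hr(\gamma_x(s))\,ds},
\qquad\text{where }\ell=r(x).
\]
\end{lem}

\begin{proof}
We have $r\circ\Phi_t=tr$. On the level set $\{r=\ell\}$, the map $\Phi_t$
agrees with the flow of $\nabla_Hr$ at time $(t-1)\ell$. These two facts show
that $\Phi_t$ is injective and, by (\ref{volume}), give the formula. In
particular $J_t>0$, so $\Phi_t$ is a local diffeomorphism.
\end{proof}

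\begin{proof}[Proof of Corollary \ref{comparison}]
Put $m(s)=\Delta_Hr(\gamma_x(s))$, a continuous function on $(0,\ell]$. By
(\ref{graph}) and Theorem \ref{variational}, $m(s)$ is the minimum of $I_{q_x}$
over $\mathcal A_s$.

If $q_x\geq K$, then $I_{q_x}\leq I_K$. By Lemma \ref{model},
$m(s)\leq(\log\sK)'(s)$ whenever $Ks^2<4\pi^2$, with equality if $q_x\equiv K$.
If we had $K\ell^2\geq4\pi^2$, then the integral of $m$ over
$[\pi/\sqrt K,2\pi/\sqrt K]$ would be $-\infty$, contrary to continuity. So
$K\ell^2<4\pi^2$, and (1) follows from Lemma \ref{jacobian}.

Under the assumptions of (2), let $u$ minimize $I_{q_x}$ over $\mathcal A_s$.
Since $u'\not\equiv0$,
\[
m(s)=I_{q_x}(u)>I_K(u)\geq(\log\sK)'(s).
\]
This holds for all $s$ in $(0,\ell]$, and (2) follows from Lemma \ref{jacobian}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ricci}, $\ric-2KH=h_0^2+2H(\kappa-K)$. So (ii) implies (i),
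and the covectors in $\Sigma$ with $h_0=0$ show that (i) implies (ii).

Assume (ii). The $t$-intermediate points of $(x,y)$ form a nonempty compact set,
and these sets are the sections of a closed subset of $M^3$. So one such point
can be chosen as a Borel function of $(x,y)$ (see \cite[Theorem 18.18]{Ke}). Let
$P_t(x,y)$ be the Dirac mass at this point. Fix any $x_0$. For $x$ in $\Omega$,
uniqueness of the geodesic gives
\[
P_t(x_0,x)=\delta_{\Phi_t(x)},\qquad P_t(x,x_0)=\delta_{\Phi_{1-t}(x)}.
\]
Since $q\geq K$, Lemma \ref{jacobian} and Corollary \ref{comparison}(1) give
\[
\eta(U)\geq\eta(U\cap\Phi_t(\Omega))=\int_{\Phi_t^{-1}(U)}J_t\,d\eta
\geq\int_{\Phi_t^{-1}(U)}\tau_t(r)\,d\eta
\]
for every Borel set $U$. As $\Omega$ has full measure, this is (\ref{mcp1}). The
same inequality with $1-t$ in place of $t$ is (\ref{mcp2}). Thus (iii) holds,
with no exceptional points $x_0$.

Conversely, assume (iii), and suppose that the open set $\{\kappa<K\}$ is not
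empty. Take $t=1/2$, and fix a countable base of $M$ consisting of nonempty
relatively compact open sets. For almost every $x_0$, the inequality
(\ref{mcp1}) holds for all $U$ in this base and, by Fubini's theorem,
$P_t(x_0,x)=\delta_{\Phi_t(x)}$ for almost every $x$. Choose such a point $x_0$
with $\kappa(x_0)<K$, and a covector $\lambda$ in $\Sigma\cap T^*_{x_0}M$ with
$h_0(\lambda)=0$.

Let $\ell>0$ be small and let $x=\exp(\ell\lambda)$. By Proposition
\ref{standard}, $x$ is in $\Omega$, $r(x)=\ell$ and $\lambda_x(0)=\lambda$.
Since $h_0$ is conserved, $q_x=\kappa\circ\gamma_x<K$ on $[0,\ell]$. By
Corollary \ref{comparison}(2), the inequality $J_t<\tau_t(r)$ holds at $x$, and
hence on an open neighborhood $O\subset\Omega$ of $x$. Choose $U$ in the base
with $U\subset\Phi_t(O)$. Then $\Phi_t^{-1}(U)$ is a nonempty open subset of
$O$, and
\[
\eta(U)=\int_{\Phi_t^{-1}(U)}J_t\,d\eta<\int_{\Phi_t^{-1}(U)}\tau_t(r)\,d\eta.
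\]
This contradicts (\ref{mcp1}), so (ii) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} A. Agrachev, Any sub-Riemannian metric has points of smoothness,
Dokl. Math. 79 (2009), 45--47; updated version arXiv:0808.4059.

\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \textit{A Comprehensive
Introduction to Sub-Riemannian Geometry}, Cambridge Stud. Adv. Math. 181,
Cambridge University Press, 2020.

\bibitem{AgLe1} A. Agrachev, P.W.Y. Lee, Generalized Ricci curvature bounds for
three dimensional contact subriemannian manifolds, Math. Ann. 360 (2014),
209--253; arXiv:0903.2550, whose numbering we follow.

\bibitem{AgLe2} A. Agrachev, P.W.Y. Lee, Bishop and Laplacian comparison
theorems on three dimensional contact subriemannian manifolds with symmetry,
J. Geom. Anal. 25 (2015), 512--535.

\bibitem{BaRi1} D. Barilari, L. Rizzi, Comparison theorems for conjugate points
in sub-Riemannian geometry, ESAIM Control Optim. Calc. Var. 22 (2016), 439--472.

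\bibitem{BaRi2} D. Barilari, L. Rizzi, Sub-Riemannian interpolation
inequalities, Invent. Math. 215 (2019), 977--1038.

\bibitem{BaRi3} D. Barilari, L. Rizzi, Bakry-\'Emery curvature and model spaces
in sub-Riemannian geometry, Math. Ann. 377 (2020), 435--482.

\bibitem{BGKT} F. Baudoin, E. Grong, K. Kuwada, A. Thalmaier, Sub-Laplacian
comparison theorems on totally geodesic Riemannian foliations, Calc. Var.
Partial Differential Equations 58 (2019), Paper No. 130.

\bibitem{ChYa} S. Chanillo, P.C. Yang, Isoperimetric inequalities \& volume
comparison theorems on CR manifolds, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8
(2009), 279--307.

\bibitem{Hu} K. Hughen, \textit{The Geometry of Subriemannian Three-Manifolds},
Ph.D. thesis, Duke University, 1995.

\bibitem{Ju} N. Juillet, Geometric inequalities and generalized Ricci bounds in
the Heisenberg group, Int. Math. Res. Not. (2009), no. 13, 2347--2373.

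\bibitem{Ke} A.S. Kechris, \textit{Classical Descriptive Set Theory}, Grad.
Texts in Math. 156, Springer, 1995.

\bibitem{Le} P.W.Y. Lee, Ricci curvature lower bounds on Sasakian manifolds,
arXiv:1511.09381.

\bibitem{LeLiZe} P.W.Y. Lee, C. Li, I. Zelenko, Ricci curvature type lower
bounds for sub-Riemannian structures on Sasakian manifolds, Discrete Contin.
Dyn. Syst. 36 (2016), 303--321.

\bibitem{Oh} S. Ohta, On the measure contraction property of metric measure
spaces, Comment. Math. Helv. 82 (2007), 805--828.

\bibitem{Ru} M. Rumin, Formes diff\'erentielles sur les vari\'et\'es de contact,
J. Differential Geom. 39 (1994), 281--330.

\bibitem{St} K.-T. Sturm, On the geometry of metric measure spaces II, Acta
Math. 196 (2006), 133--177.

\end{thebibliography}

\end{document}
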